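\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\A{\mathcal A}\def\HH{\mathcal H}\def\DD{\mathcal{DH}_2}
\def\N{\mathcal N}\def\T{\mathcal T}\def\Cu{\mathcal C}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\n{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Torelli theorem for Hall algebras of root categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
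Let $X$ be a smooth projective curve of genus at least two over a finite field. We prove that the Hall algebra of the root category of $\Coh X$, regarded as an abstract $\C$-algebra, determines the scheme $X$. In the appendix, we prove the same for the Ringel--Hall algebra of $\Coh X$.
\end{abstract}

\maketitle

\section{Introduction}

Ringel \cite{Ri} and Green \cite{Gr} discovered that the Hall algebra of a hereditary algebra contains one half of a quantum enveloping algebra. The other half was supplied by Xiao \cite{Xi} through the Drinfeld double, and by Bridgeland \cite{Br} and Lu--Peng \cite{LP} through $2$-periodic complexes. For a finitary hereditary abelian category $\A$, Zhang \cite{Zh} constructed an algebra $\DD(\A)$ from the objects of the root category $D^b(\A)/[2]$ and identified it with the double. Chen--Lu--Ruan \cite{CLR} and Gorsky--Haiden \cite{GH} gave related constructions under hypotheses of Calabi--Yau type. By Cramer \cite{Cr} (see also \cite{BP}), the double is invariant under derived equivalences. This is the reason given in \cite{Zh} for regarding $\DD(\A)$ as an invariant of the root category.

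How strong is this invariant? In the cases that have been worked out, Hall algebras forget a great deal. The Hall algebra of a quiver is independent of the orientation \cite{SVdB}. For an elliptic curve, the description of Fratila \cite{Fr} depends only on the zeta function, and in every genus the same is true of the spherical subalgebra \cite{SV}. Kapranov \cite{Ka} and Kapranov--Schiffmann--Vasserot \cite{KSV} described the whole Hall algebra of a curve by Rankin--Selberg $L$-functions, but this description does not say which curves have the same Hall algebra. We prove that in genus at least two the Hall algebra is a complete invariant.

\begin{theorem}\label{main}
Let $X$ and $X'$ be smooth projective geometrically connected curves of genus at least two over finite fields. The following are equivalent.
\begin{enumerate}
\item The $\C$-algebras $\DD(\Coh X)$ and $\DD(\Coh X')$ are isomorphic.
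\item The Ringel--Hall algebras $\HH_{\rm tw}(\Coh X)$ and $\HH_{\rm tw}(\Coh X')$ are isomorphic as $\C$-algebras.
\item The schemes $X$ and $X'$ are isomorphic.
\end{enumerate}
\end{theorem}

No grading, basis, coproduct or bilinear form is assumed to be preserved. In particular, the converse of Cramer's theorem holds for these categories. The isomorphism in (3) need not be linear over the ground field, and this is unavoidable: Frobenius twists of a curve have the same Hall algebras. By \cite{Fr}, (2) does not imply (3) in genus one.

The proof has two parts. Using Lafforgue's theorem \cite{La}, we first show that the abstract algebra remembers the linear relations among the Frobenius trace functions of irreducible local systems. These relations mention neither the points of the curve nor the tensor product of local systems. We then recover both, and with them the group of geometric points of the Jacobian together with the subset formed by the curve. A theorem of Zilber \cite{Zi}, conjectured by Bogomolov--Korotiaev--Tschinkel \cite{BKT}, finishes the proof.

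The closest earlier work is that of Booher--Voloch \cite{BV}, from whom we take the idea of ending with Zilber's theorem. They recover a curve from the $L$-functions of unramified characters of its constant field extensions, given compatible isomorphisms of the character groups (compare \cite{CS}). Here no group structure is given, and only Frobenius orbits of characters are visible. The Sidon property of a curve in its Jacobian, which we use to compute moments, is exploited for other purposes in \cite{FFK}.

Section 2 collects the facts needed on Hall algebras, local systems and cusp forms. In Section 3 we extract the trace functions from $\DD(\Coh X)$, and in Section 4 we reconstruct the curve from them. Section 5 is an appendix which treats the Ringel--Hall algebra.

In what follows, $X$ is a curve as in Theorem \ref{main}, of genus $g$ over $k=\mathbb F_q$, and $v=\sqrt q>0$. We write $k_d$ for the extension of $k$ of degree $d$, $F$ for the Frobenius, $J$ for the Jacobian, $X_d=X(k_d)$ and $J_d=J(k_d)$. We fix a divisor class $\delta$ of degree one on $X$, and embed $X$ in $J$ by $x\mapsto x-\delta$. The corresponding objects for $X'$ carry a prime.

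\section{Preliminaries}

\subsection{Hall algebras of root categories}
Let $\A=\Coh X$. Then $K(\A)=\Z\oplus\Pic X$, and the symmetrization of the Euler form $\langle-,-\rangle$ is $(\alpha,\beta)=2(1-g)\rk\alpha\rk\beta$. The algebra $\HH=\HH_{\rm tw}(\A)$ has a basis $u_M$, indexed by the isomorphism classes of sheaves, with
$$u_Mu_N=v^{\langle M,N\rangle}\sum_{L}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}\,u_L .$$
It is graded by rank, $\HH=\bigoplus_r\HH_r$. A bar denotes complex conjugation of coefficients. The extended algebra $\HH^{\rm e}$ has additional group-like elements $K_\alpha$ with $K_\alpha u_M=v^{(\alpha,\hat M)}u_MK_\alpha$. It carries Green's topological coproduct and Hopf pairing
$$\Delta(u_L)=\sum v^{\langle M,N\rangle}g^L_{M,N}\,u_MK_{\hat N}\otimes u_N,\qquad
\varphi(u_MK_\alpha,u_NK_\beta)=\delta_{M,N}\,a_M\,v^{(\alpha,\beta)},$$
where $g^L_{M,N}$ is the Hall number and $a_M=|{\rm Aut}\,M|$. We use the following properties of $\DD=\DD(\A)$ from \cite[Sections 3 and 4]{Zh}.

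(Z1) It has a basis $K_\alpha K^*_\beta u_{M_0\oplus M_1[1]}$. The elements $K_\alpha K_\beta^*$ form a group isomorphic to $K(\A)^2$. Conjugation by $K_\alpha K^*_\beta$ multiplies $u_{M_0\oplus M_1[1]}$ by $v^{(\alpha-\beta,\hat M_0-\hat M_1)}$.

(Z2) The product $u_{A_0\oplus A_1[1]}u_{B_0\oplus B_1[1]}$ is a finite linear combination of elements $K_{\hat I_0}K^*_{\hat I_1}u_{M_0\oplus M_1[1]}$ for which there are exact sequences
$$0\to I_i\to B_i\to M_i\to A_i\to I_{1-i}\to0\qquad(i=0,1).$$
The term with $I_0=I_1=0$ and $M_i=A_i\oplus B_i$ has a nonzero coefficient. The multiplication is symmetric in the indices $0$ and $1$, so exchanging them is an automorphism $\omega$.

(Z3) There are embeddings $x\mapsto x^\pm$ of $\HH^{\rm e}$, with $u_M^+=u_M$, $u_M^-=u_{M[1]}$, $K_\alpha^+=K_\alpha$ and $K_\alpha^-=K_\alpha^*$. The map $x\otimes y\mapsto x^-y^+$ is bijective, and $\DD$ is presented over the two copies of $\HH^{\rm e}$ by
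\begin{equation}\label{double}
\sum\varphi(x_{(2)},y_{(1)})\,x_{(1)}^+y_{(2)}^-=\sum\varphi(x_{(1)},y_{(2)})\,y_{(1)}^-x_{(2)}^+ .
\end{equation}

Thus $\DD$ is graded by $\rk M_0-\rk M_1$. It has a character $\epsilon$ with $\epsilon(u_M^\pm)=\delta_{M,0}$ and $\epsilon(K_\alpha)=\epsilon(K_\alpha^*)=1$. For every homomorphism $\kappa:K(\A)\to\C^\times$, it has an automorphism $\rho_\kappa$ which multiplies the basis element in (Z1) by $\kappa(\alpha+\beta+\hat M_0)$.

\subsection{Trace functions}
Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\C$, with $\ell$ invertible in $k$ and $k'$. Let $\Irr X$ be the set of isomorphism classes of irreducible lisse Weil $\overline{\mathbb Q}_\ell$-sheaves on $X$. For an integer $d\neq0$, let $W_d$ be the space of $F$-invariant functions on $X_{|d|}$, that is, of functions on the closed points of degree dividing $d$. Define $t_\sigma^{(d)}\in W_d$ by
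$$t^{(d)}_\sigma(x)={\rm tr}\big({\rm Frob}_x^{d/\deg x},\sigma\big).$$
The twist $\sigma\otimes z$ by $z\in\C^\times$ has trace functions $z^dt_\sigma^{(d)}$. By Chebotarev's theorem, the $t_\sigma^{(d)}$ with $d>0$ determine $\sigma$. Infinitely many of them are nonzero. Let $s(\sigma)$ be the greatest common divisor of the $d$ for which this happens; then $\sigma\otimes z\cong\sigma$ if and only if $z^{s(\sigma)}=1$.

We fix a set $\Sigma$ of representatives of the twist classes, with determinants of finite order and containing the trivial sheaf. By \cite{La}, each $\sigma\in\Sigma$ is pure of weight zero, so $t_\sigma^{(-d)}=\overline{t_\sigma^{(d)}}$.

\begin{definition}
A \emph{trace equivalence} from $X$ to $X'$ consists of a rank-preserving bijection $\sigma\mapsto\sigma'$ from $\Irr X$ to $\Irr X'$, and linear isomorphisms $\gamma_d:W_d\to W_d'$ for $d\ne0$, such that $\gamma_d(t_\sigma^{(d)})=t_{\sigma'}^{(d)}$ for all $\sigma$ and $d$.
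\end{definition}

Such a bijection commutes with twisting and preserves $s$. Note that if $\dim W_d=\dim W_d'$ for all $d$, then $|X_d|=|X'_d|$ for all $d$, and hence $q=q'$ and $g=g'$.

If $X$ is hyperelliptic, let $\iota$ be its involution, which has at most $2g+2$ fixed points. Otherwise, all conditions involving $\iota$ are to be omitted. For geometric points we have the \emph{Sidon property}:
\begin{equation}\label{sidon}
\begin{gathered}
\text{if $x+x'$ and $y+y'$ are distinct but linearly equivalent divisors,}\\
\text{then $X$ is hyperelliptic, $x'=\iota x$ and $y'=\iota y$.}
\end{gathered}
\end{equation}

Let $\widehat J_d$ be the character group of $J_d$. For $\chi\in\widehat J_d$ and $n\ge1$, put
$$t_\chi^{(nd)}(y)=\sum_{i\in\Z/d}\chi\big(F^i(y+F^dy+\dots+F^{(n-1)d}y)\big),\qquad t_\chi^{(-nd)}=\overline{t_\chi^{(nd)}},$$
where $y\in X_{nd}$ and the inner sum is taken in $J$.

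\begin{lemma}\label{abelian}
$(1)$ The $F$-orbits of size $r$ in $\widehat J_d$, for $r\mid d$, correspond bijectively to the twist classes with $s(\sigma)=\rk\sigma=r$. For a suitable $\sigma$ in the class attached to $\chi$, we have $t_\chi^{(nd)}=\frac dr\,t_\sigma^{(nd)}$ for all $n\neq0$.

$(2)$ The functions $t_\chi^{(\pm d)}$ span $W_{\pm d}$.

$(3)$ Let $d$ be large. If $W_d=A\oplus B$ and every $t_\chi^{(d)}$ lies in $A$ or in $B$, then $A=0$ or $B=0$.
\end{lemma}
\begin{proof}
(1) Extend $\chi$ to $\Pic(X\otimes k_d)$ by $\chi(\delta)=1$. By class field theory it is a character of the Weil group of $X\otimes k_d$, and the $t_\chi^{(nd)}$ are trace functions of the induced sheaf on $X$. If the orbit of $\chi$ has size $r$, then $\chi$ extends to the Weil group of $X\otimes k_r$. The sheaf $\sigma$ induced from this extension is irreducible with $s(\sigma)=\rk\sigma=r$, and the sheaf induced from $\chi$ is a sum of $d/r$ twists of $\sigma$ by $d$-th roots of unity. Conversely, by Clifford theory, a sheaf with $s(\sigma)=\rk\sigma=r$ is induced from a sheaf of rank one on $X\otimes k_r$. Its restriction to the geometric fundamental group determines the orbit of $\chi$.

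(2) Identify the dual of $W_d$ with the $F$-invariant functions $a$ on $X_d$, regarded as elements of the group algebra $\C[J_d]$. The value of $a$ on $t_\chi^{(d)}$ is $d\,\chi(a)$, and these values determine $a$.

(3) Suppose $A,B\ne0$. Choose generic $a$ and $b$ in the annihilators of $A$ and $B$. Then $\chi(a)\chi(b)=0$ for all $\chi$, so $ab=0$ in $\C[J_d]$. The supports of $a$ and $b$ are nonempty and cover $X_d$, so we may assume that the support of $a$ has more than $2g+4$ points. Choose $y$ with $b(y)\neq0$, and $x$ with $a(x)\ne0$, $x\ne\iota x$ and $x\notin\{y,\iota y\}$. By \eqref{sidon}, the coefficients of $2x$ and $x+y$ in $ab$ are $a(x)b(x)$ and $a(x)b(y)+a(y)b(x)$. They cannot both vanish.
\end{proof}

\begin{lemma}\label{degrees}
Let $E$ be $\Z_{>0}$ or $\Z\setminus\{0\}$. Suppose that we are given a bijection $\sigma\mapsto\sigma'$ from $\Sigma$ to $\Sigma'$ and a linear isomorphism $\gamma:\bigoplus_{d\in E}W_d\to\bigoplus_{d\in E}W_d'$ with
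$$\gamma\big(t_\sigma^{(js(\sigma))}\big)=z_\sigma^j\,t_{\sigma'}^{(e_\sigma js(\sigma'))}\qquad(j\in E),$$
where $z_\sigma\in\C^\times$ and $e_\sigma=\pm1$. Then $s(\sigma')=s(\sigma)$, the sign $e=e_\sigma$ is independent of $\sigma$, and $\gamma(W_d)=W'_{ed}$.
\end{lemma}
\begin{proof}
By Lemma \ref{abelian}, $W_d$ is the direct sum of the spaces $W_d\cap\gamma^{-1}(W'_c)$, and for large $d$ only one index $c=c(d)$ contributes. Thus $e_\sigma s(\sigma')/s(\sigma)=c(d)/d$ whenever $d$ is large and $t_\sigma^{(d)}\ne0$. For the trivial sheaf this holds for every large $d$. So the ratio is an integer independent of $\sigma$. By symmetry its inverse is also an integer.
\end{proof}

\subsection{Cusp forms}
We refer to \cite{Ka,KSV} for this subsection. Let $\T=\HH_0$, and let $\N\subset\HH$ be the subalgebra spanned by vector bundles. Multiplication $\N\otimes\T\to\HH$ is bijective. If $\T_+$ denotes the augmentation ideal of $\T$, then $\N\T_+$ is spanned by the sheaves with nonzero torsion.

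The algebra $\T$ is a tensor product of rings of symmetric functions, one for each closed point $x$ \cite[Chapters II and III]{Mac}. We normalize it so that the $j$-th elementary function at $x$ is $v^{j^2\deg x}u_E/a_E$, with $E=\mathcal O_x^{\oplus j}$. The power sums $p_{x,j}$, of degree $d=j\deg x$, are pairwise orthogonal polynomial generators of $\T$, and
$$\Delta(p_{x,j})=p_{x,j}\otimes1+K_{j\hat{\mathcal O}_x}\otimes p_{x,j},\qquad \varphi(p_{x,j},p_{x,j})=\frac j{1-q^{-d}},\qquad [p_{x,j},\N]\subset\N.$$
In particular, multiplication $\T\otimes\N\to\HH$ is bijective too. We identify the part of degree $d$ of $\T_+/\T_+^2$ with the space of functions on the closed points of degree dividing $d$, by sending $h$ to the function $x\mapsto\varphi(h,p_{x,d/\deg x})$.

Let $\Cu_r\subset\N_r$ be the orthogonal complement of $\sum_{0<i<r}\N_i\N_{r-i}$, and put $\Cu=\bigoplus_{r>0}\Cu_r$.

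\begin{proposition}\label{cusp}
$(1)$ We have $\N_r=\Cu_r\oplus\sum_{0<i<r}\N_i\N_{r-i}$. Hence $\Cu$ generates $\N$.

$(2)$ There are finitely many $\sigma\in\Sigma$ of rank $r$. The space $\Cu_r$ has a basis $f_\sigma^n$, indexed by these $\sigma$ and by the degrees $n$ in a residue class $n_\sigma+s(\sigma)\Z$, such that
$$\varphi(f_\sigma^n,\bar f_\tau^m)=\delta_{\sigma,\tau}\delta_{n,m},\qquad[p_{x,j},f_\sigma^n]=t_\sigma^{(d)}(x)\,f_\sigma^{n+d}\quad(d=j\deg x).$$

$(3)$ For $f\in\Cu$ we have $\Delta(f)=f\otimes1+\sum_{E,\alpha}u_EK_\alpha\otimes f_{E,\alpha}$. Here $E$ runs over the torsion sheaves, $f_{E,\alpha}\in\Cu$ has class $\alpha$, and $a_E\sum_\alpha\varphi(f_{E,\alpha},h)=\varphi(f,u_Eh)$ for $h\in\N$.
\end{proposition}
\begin{proof}
Identify a function $f$ on bundles with $\sum f(M)u_M/a_M$. Then $\Cu$ consists of the finitely supported unramified cusp forms, $\varphi$ is the $L^2$-pairing, and the elementary functions act on $\N\cong\HH/\HH\T_+$ as the normalized Hecke operators. By Harder \cite{Ha}, the cusp forms of a given rank and degree have finite support and form a finite dimensional space. Since $\varphi$ is positive definite on real elements, (1) follows.

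By \cite{La} and multiplicity one, the cuspidal eigenforms are, up to scalars, the functions $f_\sigma$ $(\sigma\in\Irr X)$ on which $p_{x,j}$ has eigenvalue $t_\sigma^{(d)}(x)$. Let $f_\sigma^n$ be the restriction of $f_\sigma$ to degree $n$. Twisting by $z$ multiplies it by $z^{-n}$, so $f_\sigma$ is supported in one residue class modulo $s(\sigma)$. On cusp forms with a unitary central character, the Hecke operators are normal and commute. This gives the spanning and orthogonality statements. It also shows that $f_\sigma^n$ and $f_\sigma^{n+d}$ have the same norm when $t_\sigma^{(d)}\ne0$. Rescaling $f_\sigma$ gives (2).

Finally, $\HH_i\HH_j\subset\N_i\N_j\T$ for $i,j>0$, so $\Cu$ is orthogonal to $\HH_i\HH_j$. Subsheaves of bundles are bundles, and (3) follows from the Hopf property of $\varphi$.
\end{proof}

\section{Trace functions associated to Hall algebras}
In this section, we show that an isomorphism of the algebras $\DD$ induces a trace equivalence. We begin with some commutators. For $p=p_{x,j}$ and $h\in\Cu$, define $p^\dagger h\in\Cu$ by $\varphi(p^\dagger h,f)=\varphi(h,[p,f])$ for $f\in\Cu$. Substituting the above coproducts in \eqref{double}, and writing $\beta=j\hat{\mathcal O}_x$, we obtain
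\begin{align}
[p^+,p_{y,i}^-]&=\varphi(p,p_{y,i})(K_\beta^*-K_\beta),\qquad\qquad[p^+,h^-]=-K_\beta(p^\dagger h)^-,\label{c1}\\
[f^+,h^-]&=\sum_{E,\alpha}\big(\varphi(f,h_{E,\alpha})\,u_E^-K_\alpha^*-\varphi(f_{E,\alpha},h)\,u_E^+K_\alpha\big)\qquad(f,h\in\Cu).\label{c2}
\end{align}
In particular, $f^+$ and $h^-$ commute if their ranks differ.

\begin{lemma}\label{first}
Let $f=f_\sigma^n$ and $h=\bar f_\tau^m$ with $m\neq n$, and replace all $K$-elements in \eqref{c2} by $1$. If $m>n$, the result lies in $\T^-$, and its class in $\T_+/\T_+^2$ is $\delta_{\sigma,\tau}t_\sigma^{(m-n)}$. If $m<n$, it lies in $\T^+$, and its class is $-\delta_{\sigma,\tau}t_\sigma^{(m-n)}$.
\end{lemma}
\begin{proof}
Let $m>n$. Only the first sum contributes. By Proposition \ref{cusp}(3), its pairing with $p=p_{x,j}$ is $\varphi(pf,h)=\varphi([p,f],h)$. Now apply Proposition \ref{cusp}(2). The other case is symmetric.
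\end{proof}

\begin{lemma}\label{chars}
Every algebra homomorphism $\eta:\DD\to\C$ has the form $\epsilon\rho_\kappa$.
\end{lemma}
\begin{proof}
Conjugation by $K_{\hat{\mathcal O}}$ acts on the elements of rank $r$ by $q^{(1-g)r}$, so $\eta$ vanishes in nonzero ranks. Taking $f=h=u_M$ in \eqref{c2}, for a line bundle $M$, we get $\eta(K_{\hat M})=\eta(K^*_{\hat M})$. Such classes generate $K(\A)$. After composing with some $\rho_\kappa$, we may therefore assume that $\eta$ is $1$ on all $K$-elements.

Suppose that $\eta$ vanishes on $\T^\pm$ in all degrees strictly between $0$ and $d$. Then in degree $d$ it factors through $\T_+/\T_+^2$. Since it kills commutators, it vanishes there by Lemmas \ref{first} and \ref{abelian}(2). By induction, $\eta=\epsilon$.
\end{proof}

The finite subgroup $\Pic^0X\times\Pic^0X$ of $K(\A)^2$ is central in $\DD$. Its characters decompose $\DD$ into a product of algebras, which we call \emph{blocks}.

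\begin{lemma}\label{units}
Every block is a domain, and its units are the nonzero multiples of the elements $K_\alpha K_\beta^*$.
\end{lemma}
\begin{proof}
A block has a basis as in (Z1), with $(\alpha,\beta)$ in a complement $\Z^4$ of the finite subgroup. Let $a,b$ be nonzero elements, and let $Z$ be the direct sum of all sheaves $M_i$ occurring in them. Give a basis element the weight
$$(\rk M,\ \deg M,\ \dim\Hom(Z,M))\in\Z^3,\qquad M=M_0\oplus M_1,$$
and order $\Z^3$ lexicographically. Weights are positive unless $M=0$.

Multiply a basis element occurring in $a$ by one occurring in $b$. In (Z2), the weight of the split term is the sum of the two weights. Every other term has smaller weight: if $I_0\oplus I_1\neq0$, then the pair (rank, degree) drops, and for a nonsplit extension the last entry drops. So the leading parts of $a$ and $b$ multiply as in a twisted monoid algebra of the product of $\Z^4$ with a free commutative monoid. This monoid can be totally ordered. Hence $ab\ne0$, and the leading weights add. If $ab=1$, then $a$ is a unit in the group algebra of $\Z^4$.
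\end{proof}

Let $D=\bigoplus_{r\in\Z}D_r$ be the block on which $\epsilon$ is nonzero, graded by rank. We now make several constructions which use only the graded algebra $D$ and its character $\epsilon$. Put $D^>=\bigoplus_{r>0}D_r$, $D^<=\bigoplus_{r<0}D_r$, $D_0^\circ=D_0\cap\ker\epsilon$, and
$$\mathfrak l=DD^>+DD_0^\circ,\qquad\mathfrak r=D^<D+D_0^\circ D .$$
Let $\pi$ be the projection of $D_0$ onto the algebra $L=D_0/\sum_{r>0}D_{-r}D_r$. Put $\n=\pi(D_0^\circ)$ and $W=\n/\n^2$. Let $W_0\subset W$ be the span of the classes of $u-\epsilon(u)$, for units $u$ of $D$. For $m>0$, put
$$V_m=D_{-m}\Big/\Big(\mathfrak l\cap D_{-m}+\sum_{0<i<m}D_{i-m}D_{-i}\Big),\qquad S_m=\{a\in D_m\mid aD^<\subset\mathfrak r\}.$$
Finally, for $a\in D_m$ and $b\in D_{-m}$, let $\{a,b\}\in W$ be the class of $\pi(ab)$.

These objects are easy to describe. By (Z3),
$$D=\N^-\otimes(\T^-\otimes\C[\Z^4]\otimes\T^+)\otimes\N^+ .$$
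The middle factor is a subalgebra, and $DD^>$ is the span of the terms whose last factor has positive rank. So $\pi$ identifies the middle factor with $L$, and $D/\mathfrak l\cong\N^-$.

Let $\beta\in K(\A)$ have rank zero and degree one. By \eqref{c1}, the central element $K_\beta-K_\beta^*$ lies in $\n^2$, and the quotient of $L$ by it is the commutative algebra $\T^-\otimes\C[\Z^3]\otimes\T^+$. Consequently
$$W=\bigoplus_{d\in\Z}W_d .$$
Here $W_d$, for $d>0$, is the part of degree $d$ of $\T_+/\T_+^2$ in the copy $\T^-$. We identify $W_{-d}$ with the same part in the copy $\T^+$, with the sign changed. The class $w_0$ of $K^*_{\hat{\mathcal O}}-K_{\hat{\mathcal O}}$ is a nonzero element of $W_0$, and we put $t_\sigma^{(0)}=(\rk\sigma)w_0$.

\begin{proposition}\label{pairing}
$(1)$ The space $V_m$ is a left $L$-module, and $h\mapsto h^-$ induces an isomorphism $\Cu_m\cong V_m$. For $\sigma\in\Sigma$ of rank $m$, let $V_\sigma$ be the span of the elements $b_j=\bar f_\sigma^{\,n_\sigma+js(\sigma)}$, $j\in\Z$. Let $S$ be the shift $b_j\mapsto b_{j+1}$. Then $V_m=\bigoplus V_\sigma$, and the image of $L$ in ${\rm End}(V_m)$ is the product of the rings $\Lambda_\sigma=\C[S^{\pm1}]\subset{\rm End}(V_\sigma)$.

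$(2)$ For $a\in S_m$, the map $\{a,-\}$ factors through $V_m$. The restrictions of these maps to $V_\sigma$ form a free $\Lambda_\sigma$-module of rank one under precomposition. It is generated by
$$\psi_\sigma:V_\sigma\to W,\qquad b_j\mapsto t_\sigma^{(js(\sigma))}.$$
\end{proposition}
\begin{proof}
(1) The module $D/\mathfrak l\cong\N^-$ vanishes in positive ranks. The existence of $\epsilon$ shows that its part of negative rank is a submodule. By the triangular decomposition, the image of $\sum_iD_{i-m}D_{-i}$ in $\N^-$ is therefore $\sum_i\N^-_{m-i}\N_i^-$. For the same reason, $D_{-r}D_r$ acts by zero on $V_m$ for $r>0$. Thus $V_m\cong\Cu_m$, and $L$ acts on it.

The $K$-elements act by scalars. By Proposition \ref{cusp} and \eqref{c1}, with $d=i\deg x$ and $s=s(\sigma)$, the elements $p_{x,i}^-$ and $p_{x,i}^+$ act on $V_\sigma$ as $t_\sigma^{(-d)}(x)S^{d/s}$ and $-t_\sigma^{(d)}(x)S^{-d/s}$. These operators generate $\Lambda_\sigma$, by the definition of $s$. The characters of $\Lambda_\sigma$ record the traces of the twists of $\sigma$. Hence the annihilators of distinct $V_\sigma$ are comaximal, which proves (1).

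(2) The definitions give, for every $i>0$,
\begin{equation}\label{vanish}
\{\mathfrak r\cap D_i,\ D_{-i}\}=0=\{D_i,\ \mathfrak l\cap D_{-i}\}.
\end{equation}
If $a\in S_m$, $b'\in D_{i-m}$ and $b''\in D_{-i}$ with $0<i<m$, then $ab'\in\mathfrak r$. So $\{a,b'b''\}=\{ab',b''\}=0$, and $\{a,-\}$ factors through $V_m$.

We have $D^<\subset\Cu^-D$, and \eqref{c2} gives $\Cu^+\Cu^-\subset\mathfrak r$. Hence $\Cu_m^+\subset S_m$. Conversely, any $a\in D_m$ is the sum of an element of $\mathfrak r$, an element $f^+\in\Cu_m^+$, and products $a'a''$ with $a'\in D^>$ and $a''\in\Cu_i^+$, $i<m$. For $h\in\Cu_m$, the element $a''$ commutes with $h^-$, so $\pi(a'a''h^-)=0$. Together with \eqref{vanish}, this gives $\{a,h^-\}=\{f^+,h^-\}$. It is therefore enough to consider cusp forms.

Now $\{f^+,h^-\}$ is the class of $[f^+,h^-]$. By Lemma \ref{first}, and by \eqref{c2} in the case of equal degrees,
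$$\big\{(f_\tau^n)^+,(\bar f_\sigma^{\,l})^-\big\}=\delta_{\sigma,\tau}\,t_\sigma^{(l-n)}\qquad\text{for all } l,n .$$
So the restrictions to $V_\sigma$ are spanned by the maps $\psi_\sigma S^j$. These are linearly independent, as their components in $W_0$ show.
\end{proof}

\begin{theorem}\label{extract}
If $\DD(\Coh X)\cong\DD(\Coh X')$, then there is a trace equivalence from $X$ to $X'$.
\end{theorem}
\begin{proof}
Let $\Phi$ be an isomorphism. By Lemma \ref{chars}, we may assume that $\epsilon'\Phi=\epsilon$. By Lemma \ref{units}, $\Phi$ maps blocks to blocks, so it maps $D$ onto $D'$, and $\Phi(K_{\hat{\mathcal O}})$ is a multiple of some $K_\alpha K_\beta^*$. Conjugation by these two units acts on $D_r$ and $D_r'$ by $Q^r$ and $Q'^{\,r}$ respectively, where $Q=q^{1-g}\ne1$ and $Q'>0$. Comparing eigenspaces, we get $\Phi(D_r)=D'_{\pm r}$, with a fixed sign. After composing with $\omega$ if necessary, $\Phi$ is graded.

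Thus $\Phi$ respects all the constructions above. It induces an isomorphism $\gamma:W\to W'$ with $\gamma(W_0)=W_0'$. By Proposition \ref{pairing}(1), it maps each $V_\sigma$ onto some $V_{\sigma'}$, and $\sigma\mapsto\sigma'$ is a rank-preserving bijection from $\Sigma$ to $\Sigma'$. The induced isomorphism $\Lambda_\sigma\to\Lambda_{\sigma'}$ sends $S$ to $z_\sigma S^{e_\sigma}$, with $z_\sigma\in\C^\times$ and $e_\sigma=\pm1$. The generators $b_0$ and $\psi_\sigma$ of the two free modules are sent to generators, and the units of $\Lambda_{\sigma'}$ are monomials. Hence there are $c_\sigma\in\C^\times$ and $j_\sigma\in\Z$ with
$$\gamma\big(t_\sigma^{(js(\sigma))}\big)=c_\sigma z_\sigma^j\,t_{\sigma'}^{((j_\sigma+e_\sigma j)s(\sigma'))}\qquad(j\in\Z).$$
For $j=0$, the left side is $(\rk\sigma)\gamma(w_0)$, a nonzero element of $W_0'$. So $j_\sigma=0$ and $\gamma(w_0)=c_\sigma w_0'$. In particular, $c_\sigma$ does not depend on $\sigma$, and we may rescale $\gamma$ to make it $1$.

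Now Lemma \ref{degrees} applies. If $e=-1$, replace each $\sigma'$ by its dual, and identify $W'_{-d}$ with $W'_d$. Then absorb $z_\sigma$ by twisting $\sigma'$, and extend the bijection by $(\sigma\otimes z)'=\sigma'\otimes z$. The result is a trace equivalence.
\end{proof}

\section{Reconstruction of curves}
In this section, we prove that a trace equivalence forces the curves to be isomorphic. The following lemma will let us pass from Frobenius orbits of characters to the characters themselves.

\begin{lemma}\label{lift}
Let a group $\Gamma$ of order $d$ act by automorphisms on finite abelian groups $G$ and $G'$. Assume that every nontrivial element of $\Gamma$ fixes a proportion at most $\varepsilon=d^{-6}/100$ of each group. Write $[a]$ for the orbit of $a$. Let $f:G/\Gamma\to G'/\Gamma$ be a bijection which preserves the sizes of orbits and satisfies
$$f[a+b]\subset f[a]+f[b]\qquad(a,b\in G).$$
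Then there is a group isomorphism $\alpha:G\to G'$ such that $\alpha(a)\in f[a]$ for all $a$, and $\alpha\Gamma\alpha^{-1}=\Gamma$.
\end{lemma}
\begin{proof}
For $\lambda\ne\mu$ in $\Gamma$, an equation $\lambda x-\mu x=y$ holds for a proportion at most $\varepsilon$ of all $x$. Call $(a,b,c)\in G^3$ \emph{generic} if, for $a'\in f[a]$, $b'\in f[b]$ and $c'\in f[c]$, the $d^3$ sums $\lambda a'+\mu b'+\nu c'$ are distinct. Since $f$ preserves sizes, at most $1/100$ of all triples are not generic. Fix $a$ such that $(a,b,c)$ is generic for at least $99/100$ of the pairs $(b,c)$, and fix $a'\in f[a]$. For each $b$, choose $\alpha_0(b)\in f[b]$ with $a'+\alpha_0(b)\in f[a+b]$.

Let $(a,b,c)$ be generic, and put $b'=\alpha_0(b)$ and $c'=\alpha_0(c)$. The orbit $f[a+b+c]$ contains elements $a'+b'+\nu c'$ and $a'+\mu b'+c'$. Genericity forces $\mu=\nu=1$, so this orbit is $[a'+b'+c']$. Next, $\alpha_0(b+c)$ has the form $\mu b'+\nu c'$, and $a'+\alpha_0(b+c)$ lies in the same orbit. Again $\mu=\nu=1$. Thus $\alpha_0(b+c)=\alpha_0(b)+\alpha_0(c)$.

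The linearity test of \cite{BLR} states that a map between finite abelian groups which fails to be additive on a proportion $\theta<1/6$ of all pairs differs from a homomorphism on a proportion at most $2\theta$ of all elements. So there is a homomorphism $\alpha$ which agrees with $\alpha_0$ on a set $U$ of density at least $49/50$.

Suppose that $\alpha(c)=0$ with $c\neq0$. If $b$ and $b+c$ lie in $U$, then $[b+c]=[b]$, so $\lambda b-b=c$ for some $\lambda\ne1$. This holds for a proportion at most $d\varepsilon$ of all $b$, a contradiction. As $|G|=|G'|$, the map $\alpha$ is bijective.

Let $c\in G$. For more than half of all $b$, both $b$ and $c-b$ lie in $U$. For each such $b$ there is $\lambda\in\Gamma$ with $\lambda\alpha(b)-\alpha(b)+\alpha(c)\in f[c]$. This can hold with $\lambda\neq1$ only for a proportion at most $d^2\varepsilon$ of all $b$. Hence $\alpha(c)\in f[c]$.

Finally, let $\lambda\in\Gamma$. Then $G'$ is the union of the subgroups $\ker(\alpha\lambda\alpha^{-1}-\mu)$ for $\mu\in\Gamma$. Two of them intersect in density at most $\varepsilon<d^{-4}$, so at most one has density at least $d^{-2}$. That one has density greater than $1/2$, and is therefore $G'$.
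\end{proof}

\begin{proposition}\label{finite}
Suppose that there is a trace equivalence from $X$ to $X'$. For every large $d$, there are a group isomorphism $\beta:J_d\to J_d'$, an element $b\in J_1'$ and $m\in(\Z/d)^\times$ such that
$$\beta F=F^m\beta,\qquad\beta(X_d)=X_d'+b .$$
\end{proposition}
\begin{proof}
The image of the trivial sheaf has rank one. Tensoring all $\sigma'$ with its inverse, and modifying the $\gamma_d$ accordingly, we may assume that $\gamma_d(1)=1$. By Lemma \ref{abelian}(1), we get a size-preserving bijection $[\chi]\mapsto[\chi']$ between the $F$-orbits in $\widehat J_d$ and in $\widehat J_d'$, with $1'=1$. We also get scalars $z_\chi$, constant on orbits, such that
\begin{equation}\label{z}
\gamma_{nd}\big(t_\chi^{(nd)}\big)=z_\chi^n\,t_{\chi'}^{(nd)}\qquad(n\ne0).
\end{equation}

\emph{Step 1: recovering the points.} By \eqref{z}, the tensors
$$T_2=\frac1{|J_d|}\sum_\chi t_\chi^{(d)}\otimes t_\chi^{(-d)},\qquad T_3=\frac1{|J_d|}\sum_\chi t_\chi^{(d)}\otimes t_\chi^{(d)}\otimes t_\chi^{(-2d)}$$
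are carried to the corresponding tensors of $X'$. Let $1_O$ be the characteristic function of an $F$-orbit $O\subset X_d$. Orthogonality of characters gives
\begin{align*}
T_2&=\sum_O\frac{d^2}{|O|}\,1_O\otimes1_O,\\
T_3(x,x',y)&=d\cdot\#\{(i,j)\in(\Z/d)^2\mid F^ix+F^jx'\sim y+F^dy\}.
\end{align*}
Call a point, or its orbit, \emph{regular} if the point is not fixed by $\iota$. Let $\mathcal Q\subset W_d\otimes W_d$ be the span of the slices $T_3(-,-,y)$, for $y\in X_{2d}$. By \eqref{sidon}, $\mathcal Q$ is spanned by the tensors $1_O\otimes1_O$ with $O$ regular, together with at most one further tensor. The latter occurs only for hyperelliptic $X$, and has the form $B=\sum_Oc_O1_O\otimes1_{\iota O}$ with all $c_O>0$.

If $\iota x$ lies in the orbit of $x$, then either $\iota x=x$, or the image of $x$ in $X/\iota\cong\mathbb P^1$ is defined over a proper subfield of $k_d$. There are $O(dq^{d/2})$ such points. So for large $d$ there are at least two pairs $\{O,\iota O\}$ with $O\ne\iota O$, and any element of $\mathcal Q$ involving $B$ has rank at least two. Thus the tensors of rank one in $\mathcal Q$ are exactly the nonzero multiples of the $1_O\otimes1_O$ with $O$ regular.

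It follows that $\gamma_d$ maps the lines $\C1_O$, with $O$ regular, bijectively onto the corresponding lines for $X'$. The same argument applies to $\gamma_{-d}$. The invariance of the diagonal tensor $T_2$ says that $\gamma_d$ is, up to diagonal factors, the inverse transpose of $\gamma_{-d}$. Hence both maps are block diagonal with respect to regular and nonregular orbits, and they induce the same bijection $O\mapsto O'$ on regular orbits. Since $\gamma_{\pm d}(1)=1$, we get $\gamma_{\pm d}(1_O)=1_{O'}$, and then $T_2$ gives $|O'|=|O|$. Therefore
\begin{equation}\label{values}
t_\chi^{(\pm d)}(O)=z_\chi^{\pm1}\,t_{\chi'}^{(\pm d)}(O')\qquad(O\text{ regular}).
\end{equation}

\emph{Step 2: recovering the group of characters.} Let $X_d^\circ$ be the set of regular points. By Weil's bound, the sum of a nontrivial character of $J_d$ over $X_d^\circ$ has absolute value at most $(2g-2)q^{d/2}+2g+2$. Applying this to $|t_\chi^{(d)}|^2$, we see that for large $d$ no $t_\chi^{(d)}$ vanishes identically on $X_d^\circ$. Comparing the two signs in \eqref{values}, we get $|z_\chi|=1$.

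Let $N(\chi_1,\chi_2,\chi_3)$ be the number of triples $(i,j,l)\in(\Z/d)^3$ for which the product of $\chi_1F^i$, $\chi_2F^j$ and $\chi_3F^l$ is trivial. The mean value of $t_{\chi_1}^{(d)}t_{\chi_2}^{(d)}t_{\chi_3}^{(d)}$ on $X_d^\circ$ is $N(\chi_1,\chi_2,\chi_3)+O(d^3q^{-d/2})$. So \eqref{values} yields
$$\big|N(\chi_1,\chi_2,\chi_3)-z_{\chi_1}z_{\chi_2}z_{\chi_3}N(\chi_1',\chi_2',\chi_3')\big|\le\eta,$$
where $\eta=O(d^3q^{-d/2})$ does not depend on the characters. For large $d$, the two integers $N$ are therefore equal, and
\begin{equation}\label{almost}
|z_{\chi_1}z_{\chi_2}z_{\chi_3}-1|\le\eta\qquad\text{whenever }\chi_1\chi_2\chi_3=1 .
\end{equation}
Since $1'=1$, the equality of the numbers $N$ shows first that our bijection commutes with inversion, and then that $[(\chi_1\chi_2)']\subset[\chi_1'][\chi_2']$.

For $0<i<d$, the proportion of $\widehat J_d$ fixed by $F^i$ is $|J_{\gcd(i,d)}|/|J_d|=O(q^{-gd/2})$. Thus Lemma \ref{lift} applies for large $d$, with $\Gamma=\Z/d$. Dualizing its conclusion, we obtain an isomorphism $\beta:J_d\to J_d'$ with $\beta F=F^m\beta$ for some $m\in(\Z/d)^\times$, such that $\chi\beta^{-1}\in[\chi']$ for all $\chi$.

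\emph{Step 3: locating the curve.} For $u\in J_d$, let $\langle u\rangle\in\C[J_d]$ be the formal sum of the elements $F^iu$, $i\in\Z/d$. Then $t_\chi^{(d)}(x)=\chi(\langle x\rangle)$ and $t_{\chi'}^{(d)}(x')=\chi(\langle\beta^{-1}x'\rangle)$. Let $Z=\sum c_u\,u\in\C[J_d]$ be the element with $\chi(Z)=z_\chi$ for all $\chi$. For regular $O$, equation \eqref{values} says that
\begin{equation}\label{conv}
\langle x\rangle=Z\cdot\langle\beta^{-1}x'\rangle\qquad(x\in O,\ x'\in O').
\end{equation}
We have $\sum|c_u|^2=1$, and averaging \eqref{almost} gives $|\sum c_u^3-1|\le\eta$. So there is an element $a$ with $|c_a|\ge1-\eta$. It is unique for large $d$, and it lies in $J_1$ because $Z$ is $F$-invariant.

The $\ell^2$-norm of $Z-c_a\,a$ is at most $\sqrt{2\eta}$. By \eqref{conv}, that of $\langle x\rangle-c_a\langle a+\beta^{-1}x'\rangle$ is at most $d\sqrt{2\eta}$, which is less than $1$ for large $d$. So the two orbits cannot be disjoint, and $\langle x\rangle=\langle a+\beta^{-1}x'\rangle$. Since no $t_\chi^{(d)}$ vanishes on $X_d^\circ$, it follows that $z_\chi=\chi(a)$ for all $\chi$.

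Now let $x'\in X_d'$ be arbitrary. By \eqref{z}, we have $\chi(\langle a+\beta^{-1}x'\rangle)=(\gamma_dt_\chi^{(d)})(x')$. The right side is a linear combination of the $\chi(\langle x\rangle)$, $x\in X_d$, with coefficients independent of $\chi$. Hence $a+\beta^{-1}x'\in X_d$. As $|X_d|=|X_d'|$, the proposition holds with $b=\beta(a)$.
\end{proof}

We use the theorem of Zilber \cite{Zi} in the following form. Let $Y\subset J_Y$ and $Y'\subset J_{Y'}$ be smooth projective curves of genus at least two over an algebraically closed field $K$, embedded in their Jacobians by means of base points. Let $\beta:J_Y(K)\to J_{Y'}(K)$ be an isomorphism of abstract groups with $\beta(Y(K))=Y'(K)$. Then $\beta$ is the composite of the map $J_Y(K)\to J_Y^\tau(K)$ induced by an automorphism $\tau$ of $K$ with a bijective isogeny $J_Y^\tau\to J_{Y'}$.

\begin{theorem}\label{torelli}
If there is a trace equivalence from $X$ to $X'$, then the schemes $X$ and $X'$ are isomorphic.
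\end{theorem}
\begin{proof}
We have $q=q'$, so we may identify $k$ and $k'$. The triples $(\beta,b,m)$ in Proposition \ref{finite} form a finite set, which is nonempty for large $d$. A triple at level $d$ restricts to one at every level dividing $d$. By compactness, there is a group isomorphism $\beta:J(\bar k)\to J'(\bar k)$ such that $\theta(x)=\beta(x)-b$ is a bijection $X(\bar k)\to X'(\bar k)$. Moreover, $\theta F^u=F^{mu}\theta$ for all $u\in\widehat\Z$, for some $m\in\widehat\Z^\times$.

Apply Zilber's theorem with base points $x_0$ and $\theta(x_0)$. It shows that $\theta$ is the composite of a field automorphism with a bijective morphism of curves over $\bar k$. Such a morphism is purely inseparable, and taking $p$-th powers, where $p={\rm char}\,k$, does not change places. So $\theta$ is the map on places induced by an isomorphism of fields $\Theta:\bar k(X)\to\bar k(X')$.

An automorphism of $\bar k(X')$ which fixes every place multiplies each function by a constant. Applying this to $h$ and $h+1$, for nonconstant $h$, we see that it is the identity. Hence $\Theta$ conjugates the action of $F^u\in{\rm Gal}(\bar k/k)$ on $\bar k(X)$ to that of $F^{mu}$ on $\bar k(X')$. Taking fixed fields gives $k(X)\cong k(X')$, and so $X\cong X'$.
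\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The structure constants of both algebras are defined by cardinalities in the abelian category $\Coh X$. So (3) implies (1) and (2). Theorems \ref{extract} and \ref{torelli} show that (1) implies (3). Theorems \ref{half} and \ref{torelli} show that (2) implies (3).
\end{proof}

The argument also gives a statement which does not mention Hall algebras.

\begin{corollary}
Suppose that there is a bijection $\sigma\mapsto\sigma'$ from $\Irr X$ to $\Irr X'$ such that $L(X,\sigma\otimes\tau^\vee,u)=L(X',\sigma'\otimes\tau'^\vee,u)$ for all $\sigma$ and $\tau$. Then $X\cong X'$.
\end{corollary}
\begin{proof}
The $L$-functions determine the numbers $\sum_{x\in X_d}t_\sigma^{(d)}(x)t_\tau^{(-d)}(x)$. This pairing of $W_d$ with $W_{-d}$ is perfect, and trace functions span both spaces. So the maps $\gamma_{\pm d}$ exist, and $g=g'$. The rational function $L(X,\sigma\otimes\sigma^\vee,u)$ has degree $(2g-2)(\rk\sigma)^2$, so ranks are preserved. Now apply Theorem \ref{torelli}.
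\end{proof}

\begin{remark}
The proof relies on the Jacobian, and says nothing about weighted projective lines. We do not know whether the Hall algebra of a weighted projective line of wild type determines the positions of its weighted points.
\end{remark}

\section{Appendix: Ringel--Hall algebras}
In this section, we extract a trace equivalence from the algebra $\HH$ alone. Put $I=\bigoplus_{r>0}\HH_r$. The ideal $I$ is generated by the $f_\sigma^n$, each of which is a multiple of a commutator, and $\HH/I=\T$ is commutative. So $I$ is the commutator ideal of $\HH$.

For distinct $\sigma,\tau\in\Sigma$, put
$$\xi_{\sigma,\tau}(u)=q^{(1-g)\rk\sigma\rk\tau}\,\frac{L(X,\sigma\otimes\tau^\vee,u)}{L(X,\sigma\otimes\tau^\vee,u/q)} .$$
By \cite{De}, this rational function has exactly $(2g-2)\rk\sigma\rk\tau$ zeros, all of absolute value $q^{-1/2}$. The functional equation gives $\xi_{\sigma,\tau}(u)\,\xi_{\tau,\sigma}(1/u)=1$. The next lemma is a form of the functional equation of Eisenstein series \cite{Ka,KSV}.

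\begin{lemma}\label{quad}
Let $\sigma\ne\tau$, and let $h=\sum a_{nm}f_\sigma^nf_\tau^m+\sum b_{nm}f_\tau^mf_\sigma^n$ be a finite sum. Put $A=\sum a_{nm}y^nw^m$ and $B=\sum b_{nm}y^nw^m$. Then $h\in I^3$ if and only if $A+\xi_{\sigma,\tau}(y/w)B=0$.
\end{lemma}
\begin{proof}
We suppress the dependence of the $K$-elements on $\Pic^0X$, which does not affect $\varphi$. Proposition \ref{cusp} gives $\Delta(f_\tau^m)=f_\tau^m\otimes1+\sum_{d\geq0}\Psi_dK_{\alpha_d}\otimes f_\tau^{m-d}$, where $\alpha_d$ is the class of $f_\tau^{m-d}$ and
$$\sum_d\Psi_du^d=\exp\Big(\sum_{x,j}\frac{1-q^{-d}}j\,t_\tau^{(-d)}(x)\,p_{x,j}\,u^d\Big)\qquad(d=j\deg x).$$
Letting this series act on $f_\sigma^n$, we find that $\varphi(h,\bar f_\sigma^n\bar f_\tau^m)$ is the coefficient of $y^nw^m$ in $A+\xi_{\sigma,\tau}(y/w)B$. In the same way, $\varphi(h,\bar f_\tau^m\bar f_\sigma^n)$ is the corresponding coefficient of $\xi_{\tau,\sigma}(w/y)A+B$.

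By Proposition \ref{cusp}(3), a product of two cusp forms is orthogonal to $I^3$. So $h\in I^3$ implies $A+\xi_{\sigma,\tau}B=0$. Conversely, if this expression vanishes, then so does the second one. Then $\varphi(h,\bar h)=0$, and $h=0$.
\end{proof}

\begin{theorem}\label{half}
If $\HH_{\rm tw}(\Coh X)\cong\HH_{\rm tw}(\Coh X')$, then there is a trace equivalence from $X$ to $X'$.
\end{theorem}
\begin{proof}
An isomorphism $\Phi$ preserves $I$. It induces an isomorphism $\Phi_0:\T\to\T'$ and a compatible isomorphism of the bimodules $I/I^2$. We have $I/I^2=\bigoplus_\sigma\mathcal V_\sigma$, where $\mathcal V_\sigma=\bigoplus_nf_\sigma^n\T$. The summand $\mathcal V_\sigma$ is free of rank one over $R_\sigma=\T[S^{\pm1}]$, where $\T$ acts on the right and $S$ raises $n$ by $s=s(\sigma)$. Left multiplication by $p_{x,j}$, of degree $d$, is given by
\begin{equation}\label{left}
p_{x,j}+t_\sigma^{(d)}(x)S^{d/s}\in R_\sigma .
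\end{equation}
So the image of $\T\otimes\T$ in $R_\sigma$ lies in $\T[S]$, and contains $\T$ and all large powers of $S$. Hence $R_\sigma$ is the endomorphism ring of the bimodule $\mathcal V_\sigma$.

The kernel $\mathfrak p_\sigma$ of $\T\otimes\T\to R_\sigma$ is prime, and is the annihilator of every nonzero element of $\mathcal V_\sigma$. By \eqref{left} and Chebotarev's theorem, there are no inclusions among the $\mathfrak p_\sigma$. Thus they are exactly the prime annihilators of elements of $I/I^2$, and $\mathcal V_\sigma$ is the part killed by $\mathfrak p_\sigma$.

Consequently $\Phi$ maps $\mathcal V_\sigma$ onto $\mathcal V_{\sigma'}$, for a bijection $\Sigma\to\Sigma'$. The induced map $R_\sigma\to R_{\sigma'}$ extends $\Phi_0$. It sends the unit $S$ to a monomial $c_\sigma S^{\pm1}$, and the sign is $+$ by the description of the image of $\T\otimes\T$.

Regard $P=\Phi_0(p_{x,j})$ as a polynomial in the variables $p'_{y,i}$. By \eqref{left}, translating these variables by the traces of any twist of any $\sigma'$ changes $P$ by a constant. By Lemma \ref{abelian}(2), these translations span all directions in any finite set of variables. So $P$ has degree at most one. The same holds for $\Phi_0^{-1}$, so the linear part of $\Phi_0$ is an isomorphism between the spans of the power sums. Let $\gamma$ be its inverse transpose. Comparing powers of $S$ in \eqref{left}, we get
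$$\gamma\big(t_\sigma^{(js(\sigma))}\big)=c_\sigma^{-j}\,t_{\sigma'}^{(js(\sigma'))}\qquad(j>0).$$
By Lemma \ref{degrees}, $s(\sigma')=s(\sigma)$, and $\gamma$ restricts to isomorphisms $\gamma_d:W_d\to W_d'$ for $d>0$. In particular, $q=q'$ and $g=g'$.

Choose $\zeta_\sigma$ with $\zeta_\sigma^{s(\sigma)}=c_\sigma$. Since $\Phi$ sends a generator of $\mathcal V_\sigma$ to a generator, there are $a_\sigma\in\C^\times$ and $l_\sigma\in\Z$ with
$$\Phi(f_\sigma^n)\equiv a_\sigma\zeta_\sigma^n\,f_{\sigma'}^{n+l_\sigma}\pmod{I'^2}.$$
For $\sigma\ne\tau$, the numerator and denominator of $\xi_{\sigma,\tau}$ involve only powers of $u$ divisible by $s(\sigma)$ and $s(\tau)$. So they provide a nonzero pair $(A,B)$ satisfying the condition in Lemma \ref{quad}. Applying $\Phi$ to the corresponding element of $I^3$, we obtain
$$\xi_{\sigma,\tau}(\zeta_\sigma u/\zeta_\tau)=\xi_{\sigma',\tau'}(u).$$
Counting zeros gives $\rk\sigma\rk\tau=\rk\sigma'\rk\tau'$ for all $\sigma\ne\tau$. As $\Sigma$ has at least three elements, $\rk\sigma'=\rk\sigma$. Comparing the absolute values of the zeros shows that $|\zeta_\sigma|$ is a constant $\rho$, independent of $\sigma$.

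Multiply $\gamma_d$ by $\rho^d$. It then sends $t_\sigma^{(d)}$ to the trace function of $\sigma'\otimes\rho\zeta_\sigma^{-1}$, a sheaf which is pure of weight zero. Define $\gamma_{-d}$ to be the complex conjugate of $\gamma_d$, and extend the bijection compatibly with twisting. This is a trace equivalence.
\end{proof}

\end{document}
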